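\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\done}[1]{\hfill$\square$ (#1)\par\bigskip}

\begin{document}
\setcounter{section}{-1}

\begin{center}
{\Large\bf Extending the core model past a Woodin cardinal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

This note gives a simpler proof of Schindler's theorem \cite{Sch} that the
core model $K$ exists if there are $n$ Woodin cardinals below a measurable
cardinal and there is no $M_{n+1}^\#$. Its precursors, described in
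\cite{Sch}, are Woodin's work on $\mathsf{AD}_{\mathbb R}$ and Steel's
analysis of $M_n$. Schindler builds $K$ one interval at a time: on reaching a
Woodin cardinal $\delta$, he continues with Steel's core model over
$K||\delta$. The difficulty is to see that the continuation does not project
below $\delta$, keeps $\delta$ Woodin, and is iterable below $\delta$ as well
as above.

In \cite{Sch} this takes a simultaneous induction on four statements along a
$K^c$ construction. Hulls of its stages are coiterated with $K$, which calls
for a proof of coiterability, for the universality of $K$, and for the
iterability obtained earlier in the induction. A second $K^c$ construction,
of class length, must inherit all the Woodin cardinals.

We replace that induction by Lemma \ref{ext}, a statement about mice in
general. Its proof uses no core model theory and no uncountable iteration
tree. Given a suitable mouse $P$, take the largest $m$ such that $P$ is closed
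under $M_m^\#$. Then $M_m^\#(P)$ cannot exist, as its hulls would improve $m$.
So mice over $P$ are too small to win a comparison against the levels of $P$.
The global iterability of $K$ is no longer part of the induction, and is read
off at the end.

The plan of the construction, the reflection below $\delta$, and the use of
the maximality of $K$ are Schindler's. Lemma \ref{branch} and its use to
exclude Woodin cardinals from $K^c$ follow the familiar $\Q$-structure
arguments of Steel and Woodin (cf.~\cite[\S2]{CMIP}, \cite{CMMW}, \cite{FMS}).
The first claim in the proof of Lemma \ref{ext} is folklore; we know of no
earlier source for the lemma itself.

\bigskip
Premice are as in \cite{FSIT} and \cite{outline}. Trees are normal, degrees
are suppressed, and $M||\alpha$ is the level (initial segment) of $M$ of
height $\alpha$. A countable premouse is {\em iterable} if it is
$(\omega_1,\omega_1+1)$ iterable. This passes to levels, to elementary
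substructures, and to countable iterates by a strategy witnessing it. A
{\em mouse}, or weakly iterable premouse, is a premouse whose countable
elementary substructures are iterable.

\begin{defn}
For a tree $\T$ of limit length, put $\Sigma(\T)=b$ if

(a) $\lh(\T)$ has uncountable cofinality and $b$ is a (necessarily unique)
cofinal branch, or

(b) $b$ is the only cofinal branch for which $\Q(b,\T)$ exists and is a mouse.
\end{defn}

\begin{defn}\label{iter}
Let $\delta_0=0$, and let $\delta_1<\dots<\delta_n<\delta_{n+1}=\Omega$ be
inaccessible. Consider the putative trees
$\T=\T_0{}^\frown\cdots{}^\frown\T_n$ on $M$ which follow $\Sigma$ and whose
parts, possibly trivial, are as follows.

(a) The extenders of $\T_k$ have critical point $>\delta_k$ and, if $k<n$,
length $<\delta_{k+1}$.

(b) $\lh(\T_k)\le\delta_{k+1}+1$.

(c) If $k<n$ and $\lh(\T_k)\ge\delta_{k+1}$, there are an unbounded
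$A\subset\delta_{k+1}$ and inaccessibles $\Omega_i<\delta_{k+1}$, $i\in A$,
non-decreasing with supremum $\delta_{k+1}$, such that for $j\le i$ in $A$ we
have: $j\le_{T_k}i$, the embedding $\pi^{\T_k}_{0j}$ exists and maps
$\Omega_j$ into itself, and $\pi^{\T_k}_{ji}$ is the identity on $\Omega_j$.

We call $M$ {\em $\vec\delta$ iterable} if each such $\T$ has a well-founded
last model or lies in the domain of $\Sigma$.
\end{defn}

These are the notions of \cite{Sch}, with two conventions made explicit.
There, $\Sigma$ and weak iterability are defined in terms of each other; we
give the latter its customary meaning. Also, the usual bound $\Omega+1$ on
$\lh(\T_n)$ is left tacit there, although the argument needs
$\delta(\T)<\Omega$ when it looks for a $\Q$-structure.

Let $y$ be empty or a passive premouse of limit height $\eta$. We use the
relativized notions of $y$-premouse and $y$-mouse. A $y$-mouse is only
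required to be iterable above $\eta$, and it might add bounded subsets to
$\eta$. We say that it ``is a mouse'' if appending its extender sequence to
that of $y$ yields a mouse. Conversely, suppose that a cardinal $\eta$ of a
mouse $M$ is a {\em cutpoint}, i.e., no $E$ on the $M$-sequence has
$\crit(E)\le\eta<\lh(E)$. Then we regard $M$ as an $M||\eta$-mouse in the
usual way.

A premouse $M$ is {\em $m$-small above} $\alpha$ if there is no $E$ on its
sequence, top extender included, such that $\crit(E)>\alpha$ and
$M||\crit(E)$ has $m$ Woodin cardinals above $\alpha$. A $y$-premouse is
{\em $m$-small} if it is so above the height of $y$. This is preserved by
iteration, and it implies that Woodin cardinals are cutpoints. We quote the
following standard facts.

\medskip
{\bf F1} (\cite[\S\S3, 5]{outline}). Two countable iterable $y$-premice have
countable iterates, one of which is reached without a drop and is a level of
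the other. Of two sound $y$-mice projecting to $y$, one is a level of the
other. By condensation, $P||\beta\prec_{\Sigma_1}P$ whenever $\beta$ is an
uncountable cardinal of a mouse $P\models\ZFC$.

\medskip
{\bf F2} (\cite[\S6]{outline}). Let $\T$ be a tree of limit length on an
$m$-small premouse, with common part model $\M(\T)$. For a cofinal branch $b$,
$\Q(b,\T)$ is the least level of $\M^\T_b$ extending $\M(\T)$ which defines a
failure of the Woodinness of $\delta(\T)$ or projects below $\delta(\T)$. It
exists if $b$ is well-founded and drops. If it exists, it is a sound
$\M(\T)$-premouse projecting to $\M(\T)$. It is an $\M(\T)$-mouse for at most
one $b$.

\medskip
{\bf F3} (\cite{many}, \cite{PWIM}). $M_m^\#(y)$ denotes the unique sound
$y$-mouse which is not $m$-small but whose proper levels are. It projects to
$y$, and it exists if and only if some $y$-mouse is not $m$-small. It exists
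if above the rank of $y$ there are $m$ Woodin cardinals followed by a
measurable cardinal.

\medskip
{\bf F4} (\cite[\S\S1--3, 9]{CMIP}, \cite[\S6]{outline}). Let $\kappa$ be
measurable and $y\in V_\kappa$. Suppose that $V_\kappa$ is closed under
$M_m^\#$ and that all $y$-mice are $(m+1)$-small. Then $W=K^c(y)$, built in
$V_\kappa$, is a $y$-mouse of height $\kappa$, and $\alpha^{+W}=\alpha^+$ for
stationarily many inaccessible $\alpha<\kappa$. Hence if $W$ is $\kappa+1$
iterable above a cardinal cutpoint $\eta$, then every $\kappa+1$ iterable
$W||\eta$-premouse of height $<\kappa$ iterates without a drop to a level of
an iterate of $W$ above $\eta$.

\medskip
{\bf F5} (\cite[\S\S5, 6]{CMIP}, \cite{SS}). Suppose in addition that, as a
$y$-premouse, $W$ has no Woodin cardinal and is $\kappa+1$ iterable by
$\Sigma$. Then $K_\kappa(y)$, the core model over $y$ of height $\kappa$,
exists and embeds elementarily into $W$ as a $y$-premouse. If the hypotheses
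also hold at $\kappa'>\kappa$, then $K_\kappa(y)=K_{\kappa'}(y)||\kappa$, by
the inductive definition of the core model.

Moreover, $K_\kappa(y)$ is {\em maximal} in the following sense. Let
$j\colon V\to M$ come from an extender in $V_\kappa$ with critical point $\mu$
above the rank of $y$. Let $\mu<\nu<\lambda<j(\mu)$, where $\nu,\lambda$ are
inaccessible, $V_\lambda\subset M$, and $K_\kappa(y)$ agrees with its image
below $\lambda$. Then the trivial completion of the $(\mu,\nu)$-extender
which $j$ induces on $K_\kappa(y)$ is on the $K_\kappa(y)$-sequence. (This is
\cite[Theorem 2.3]{SS}, applied to the successive initial segments of the
extender as in \cite[Lemma 11.4]{FSIT}.)

\medskip
F4 and F5 are Steel's theory in its usual relativization to $y$ and to the
operator $M_m^\#$ (cf.~\cite{CMMW}, \cite{FMS}), which \cite{Sch} also takes
as given. They concern only the part of the model above $y$.

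\section{The construction.}

From now on $\delta_1<\dots<\delta_n$ are Woodin, $\Omega>\delta_n$ is
measurable, and there is no $M_{n+1}^\#$. Thus {\em every mouse is
$(n+1)$-small}. Put $\delta_0=0$, $\delta_{n+1}=\Omega$, and
$K||\delta_0=\emptyset$. By F3, $V_{\delta_{k+1}}$ is closed under
$M_{n-k}^\#$ for each $k\le n$.

\begin{theorem}[Schindler]\label{main}
There is a mouse $K$ of height $\Omega$ such that for $1\le k\le n+1$:

\medskip
{\bf A}$_{1,k}$. For each measurable $\kappa\in(\delta_{k-1},\delta_k]$, the
core model $K_\kappa(K||\delta_{k-1})$ exists and equals $K||\kappa$.

\medskip
{\bf A}$_{2,k}$. The Woodin cardinals of $K||\delta_k$ are exactly
$\delta_1,\dots,\delta_{k-1}$.

\medskip
{\bf A}$_{3,k}$. The model $K||\delta_k$ is $\vec\delta$ iterable.
\end{theorem}

We first show how to pass a Woodin cardinal. Note that a premouse of
inaccessible height is passive and satisfies $\ZFC$.

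\begin{defn}
Let $P$ be a mouse of inaccessible height $\delta$. We call $P$
{\em $m$-closed} if there is no $\alpha<\delta$ above which it is $m$-small.

We call $P$ {\em amenably Woodin} if for every $A\subset\delta$ whose proper
initial segments belong to $P$ there is $\mu<\delta$ with the following
property. For unboundedly many $\nu<\delta$, some total extender $F$ on the
$P$-sequence has critical point $\mu$, is $\nu$-strong in $P$, and satisfies
$i_F(A\cap\mu)\cap\nu=A\cap\nu$.
\end{defn}

If $P$ is amenably Woodin, then $\delta$ is Woodin in every $P$-premouse
which adds no bounded subset to $\delta$. The sets $A=\{\alpha\}$ show that
$P$ is also $0$-closed. No mouse is $(n+1)$-closed, so the number $m$ in the
next lemma exists.

\begin{lemma}\label{ext}
Let $P$ be an amenably Woodin mouse of height $\delta$, and let $m$ be largest
such that $P$ is $m$-closed. Then every $P$-mouse is $m$-small. Every
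$P$-mouse $N\models\ZFC$ is a mouse, adds no bounded subset to $\delta$, and
has $\delta$ as a Woodin cardinal.
\end{lemma}

{\sc Proof.} We start inside $P$.

\bigskip
{\bf Claim 1.} If $\eta$ is an uncountable cardinal of $P$, then
$M_m^\#(P||\eta)$ is a level of $P$.

\bigskip
{\sc Proof} of Claim 1. Let $R$ be the least level of $P$ which is not
$m$-small above $\eta$. We only need to see that $\eta$ is a cutpoint of $R$.
Suppose that $E$ is on the $R$-sequence and $\mu=\crit(E)\le\eta<\lh(E)$. Then
$\mu$ is a limit cardinal of $P$. By the last part of F1, $P||\mu$ satisfies
\begin{quote}
for each infinite $\alpha$, some level of cardinality $|\alpha|$ is not
$m$-small above $\alpha$.
\end{quote}
So does $i_E(P||\mu)$. This model agrees with $P$ below $\lh(E)$, and $\lh(E)$
is one of its cardinals. Taking $\alpha=\eta$, we find a level of $P$ below
$\lh(E)$ which is not $m$-small above $\eta$. This contradicts the choice of
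$R$. \done{Claim 1}

Let $N$ be a $P$-mouse and let $X\subset N$ be countable. For club many
cardinals $\eta<\delta$, the Skolem hull of $X\cup\eta\cup\{P\}$ in $N$ meets
$P$ in $P||\eta$. Its transitive collapse $N_\eta$ is then a $P||\eta$-mouse.

\bigskip
{\bf Claim 2.} Every $P$-mouse is $m$-small.

\bigskip
{\sc Proof} of Claim 2. Otherwise $N=M_m^\#(P)$ exists. For club many $\eta$
we have $N_\eta=M_m^\#(P||\eta)$, by uniqueness, so $N_\eta$ is a level of
$P$. In particular it adds no bounded subset to $\eta$. By elementarity $N$
adds no bounded subset to $\delta$. Hence $\delta$ is Woodin in $N$, and so
$\eta$ is Woodin in $N_\eta$. But then $N_\eta$ is not $(m+1)$-small above any
$\alpha<\eta$. Thus $P$ is $(m+1)$-closed, contrary to the choice of $m$.
\done{Claim 2}

Now let $N\models\ZFC$ be a $P$-mouse and let $X\subset N$ be countable. Form
some $N_\eta$ as above, and let $R=M_m^\#(P||\eta)$. Take a countable
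elementary substructure of a large $H_\Theta$ which contains $N_\eta$, $R$,
and the images in $N_\eta$ of the members of $X$. Let $\bar N$, $\bar R$,
$\bar y$, $\bar\eta$ be the collapses of $N_\eta$, $R$, $P||\eta$, $\eta$.

Both $\bar N$ and $\bar R$ are iterable $\bar y$-premice. By Claim 1, $\bar R$
is also iterable as an ordinary premouse. Compare the two above $\bar\eta$,
using such a strategy for $\bar R$. All iterates of $\bar N$ are $m$-small, by
Claim 2, and no non-dropping iterate of $\bar R$ is. So F1 gives an elementary
embedding
$$i\colon\bar N\to S,$$
where $S$ is a level of a countable iterate of $\bar R$ above $\bar\eta$.

This $S$ is an iterable ordinary premouse whose bounded subsets of $\bar\eta$
lie in $\bar y$. Therefore the same is true of $\bar N$. As $\bar N$ embeds
elementarily into $N$, we see that $N$ is an ordinary premouse which adds no
bounded subset to $\delta$, and hence $\delta$ is Woodin in $N$. As the range
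of that embedding covers the arbitrary countable set $X$, $N$ is a mouse.
\done{Lemma \ref{ext}}

The second lemma provides branches between two consecutive Woodin cardinals.

\begin{lemma}\label{branch}
Let $k\le n$ and $\eta<\theta\le\delta_{k+1}$, with $\theta$ inaccessible.
Suppose that

(i) $M\models\ZFC$ is a mouse of height $\ge\theta$ which has at least $k$
Woodin cardinals $\le\eta$ and none in $(\eta,\theta)$, or

(ii) $M=M_{n-k}^\#(y)$ for some $y$ of height $\eta$; in this case ``mouse''
and $\Sigma$ are understood relative to $y$.

Let $\T$ be a putative tree on $M$ following $\Sigma$, with $\lh(\T)<\theta$,
whose extenders have critical point $>\eta$ and length $<\theta$. Then the
models of $\T$ are mice, and $\Sigma(\T)$ is defined if $\lh(\T)$ is a limit.
\end{lemma}

{\sc Proof.} Consider any putative tree $\T$ on $M$ within these bounds. Call
it {\em guided} if at each limit $\lambda<\lh(\T)$ its branch has a
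$\Q$-structure which is a mouse over $\M(\T\restriction\lambda)$. Let
$\tau\colon H\to H_\Theta$ be elementary, with $H$ countable and transitive
and with the relevant objects in its range. Denote preimages by bars, and fix
a strategy $\Lambda$ witnessing that $\bar M$ is iterable.

\bigskip
{\bf Claim.} Let $\U$ be an initial segment of $\bar\T$ of limit length which
follows $\Lambda$, and let $c=\Lambda(\U)$. Then $\Q(c,\U)$ exists, and its
proper levels are $(n-k)$-small above $\delta(\U)$.

\bigskip
{\sc Proof} of the Claim. In case (ii) this holds because $\bar M$ projects to
$\bar y$ and its proper levels are $(n-k)$-small. Consider case (i). If there
is no $\Q$-structure, then $c$ does not drop and $\delta(\U)$ is Woodin in
$\M^\U_c$. This contradicts elementarity, as
$$\pi_c^\U(\bar\eta)=\bar\eta<\delta(\U)<\bar\theta\le\pi_c^\U(\bar\theta).$$
(If $M$ has height $\theta$, the last term means the height of $\M_c^\U$.) Now
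suppose that a proper level of $\Q(c,\U)$ is not $(n-k)$-small above
$\delta(\U)$. In that level $\delta(\U)$ is Woodin, and so are $k$ ordinals
$\le\bar\eta$. It is thus a mouse which is not $(n+1)$-small, and there is no
such mouse. \done{Claim}

Suppose that $\T$ is guided. Then so is $\bar\T$, and by the Claim and F2 it
follows $\Lambda$, by induction on its length. Hence its models are
well-founded and iterable. Since the range of $\tau$ may contain any given
countable set, {\em the models of a guided tree are mice}.

Suppose also that $\lh(\T)$ is a limit. As $\delta(\T)<\delta_{k+1}$,
$R=M_{n-k}^\#(\M(\T))$ exists, and we put it into the range of $\tau$. Let
$c=\Lambda(\bar\T)$ and $Q=\Q(c,\bar\T)$. By F1 and the Claim,
$Q\trianglelefteq\bar R$, so $Q\in H$. Let $g$ be generic over $H$ for a
collapse making $\bar\T$ and $Q$ countable. By $\Sigma^1_1$ absoluteness,
$H[g]$ contains a cofinal branch of $\bar\T$ with $\Q$-structure $Q$. By F2
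this branch is $c$. Since $g$ was arbitrary, $c\in H$.

Put $b=\tau(c)$. Then $\Q(b,\T)=\tau(Q)\trianglelefteq R$, so $\T^\frown b$ is
guided. Its models are therefore mice, and F2 gives $b=\Sigma(\T)$. By
induction on length, every tree within our bounds which follows $\Sigma$ is
guided. \done{Lemma \ref{branch}}

If such a tree reaches length $\theta$, then any cofinal branch $b$ is
$\Sigma(\T)$. Each countable subset of $\M_b^\T$ comes from an earlier model
on $b$. So $\M^\T_b$ is well-founded, and in case (i) it is a mouse if $b$
does not drop. If $\theta$ is measurable, a cofinal branch always exists.

\bigskip
{\sc Proof} of {\bf A}$_{1,k}$ and {\bf A}$_{2,k}$. We construct the mice
$K||\delta_k$ by recursion, making sure that they are amenably Woodin for
$1\le k\le n$. Let $k\le n$, and suppose that $x=K||\delta_k$ is given.

Every $x$-mouse is $(n-k+1)$-small. For $k=0$ this is our hypothesis. For
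$k>0$, $x$ has $k-1$ Woodin cardinals and is $(n+1)$-small, so the number $m$
of Lemma \ref{ext} is at most $n-k+1$. Thus F4 applies to each measurable
$\kappa\in(\delta_k,\delta_{k+1}]$. Let $W=K^c(x)$, built in $V_\kappa$. It is
a mouse in which $\delta_1,\dots,\delta_k$ are Woodin, by Lemma \ref{ext} if
$k>0$.

Being $(n+1)$-small, $W$ has only finitely many Woodin cardinals. Let $\eta$
be the largest, or $0$ if there is none. By Lemma \ref{branch} with
$\theta=\kappa$ and the remark after it, $W$ is $\kappa+1$ iterable above
$\eta$. Suppose that $\eta>\delta_k$. Then $M_{n-k}^\#(W||\eta)$ is $\kappa+1$
iterable for the same reason, so by F4, $W$ is not $(n-k)$-small above $\eta$.
But $W$ has at least $k+1$ Woodin cardinals $\le\eta$, so it is not
$(n+1)$-small, a contradiction. Hence $\eta=\delta_k$.

By F5 the models $K_\kappa(x)$ exist and end-extend one another. Each embeds
into the corresponding $W$, so it is a mouse whose Woodin cardinals are
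exactly $\delta_1,\dots,\delta_k$. Let $P=K||\delta_{k+1}$ be their union.
Every countable subset of $P$ lies in some $K_\kappa(x)\prec P$: if $k=n$,
take $\kappa=\Omega$, and if $k<n$, use that the measurable cardinals are
stationary in $\delta_{k+1}$. So $P$ is a mouse, and {\bf A}$_{1,k+1}$ and
{\bf A}$_{2,k+1}$ hold.

It remains to check that $P$ is amenably Woodin if $k<n$. Write
$\delta=\delta_{k+1}$, and let $A\subset\delta$ have its proper initial
segments in $P$. As $\delta$ is Woodin, there is $\mu\in(\delta_k,\delta)$
such that for each $\lambda<\delta$ some extender in $V_\delta$ gives
$j\colon V\to M$ with critical point $\mu$, with $j(\mu)>\lambda$ and
$V_\lambda\subset M$, and with
$$j(P)||\lambda=P||\lambda\quad\mbox{and}\quad j(A)\cap\lambda=A\cap\lambda.$$
Given an inaccessible $\nu\in(\mu,\delta)$, take such a $j$ for an
inaccessible $\lambda\in(\nu,\delta)$. By maximality, the $(\mu,\nu)$-extender
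$F$ induced on $P$ is, after trivial completion, on the $P$-sequence. It is
total and $\nu$-strong in $P$. The factor map from ${\rm Ult}(P,F)$ to $j(P)$
is the identity on $\nu$, so
$i_F(A\cap\mu)\cap\nu=j(A\cap\mu)\cap\nu=A\cap\nu$.
\done{{\bf A}$_{1,k}$, {\bf A}$_{2,k}$}

{\sc Proof} of {\bf A}$_{3,k}$. Let $\T_0{}^\frown\cdots{}^\frown\T_n$ be a
tree on $K||\delta_k$ as in Definition \ref{iter}. We treat its parts in
order. Suppose that $\T_l$ starts from a mouse of height $\delta_k$ whose
Woodin cardinals are exactly $\delta_1,\dots,\delta_{k-1}$, as $\T_0$ does. If
$l\ge k$, all remaining parts are trivial. If $l<k$, Lemma \ref{branch} with
$\eta=\delta_l$ and $\theta=\delta_{l+1}$ takes care of all stages of $\T_l$
below $\delta_{l+1}$. At stage $\delta_{l+1}$ there is a cofinal branch, by
Definition \ref{iter}(c) if $l<n$ and by measurability if $l=n$, and the
remark after the lemma applies.

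Now suppose that $l<n$ and that $\T_l$ has a last model. If the branch to it
drops, then $\lh(\T_l)<\delta_{l+1}$, and the drop is to a level of height
$<\delta_{l+1}$. So the last model has height $<\delta_{l+1}$, and all later
parts are trivial.

If there is no drop, the last model is a mouse, and the iteration map
preserves the height $\delta_k$ and each $\delta_j$, $j<k$. For $j\le l$ this
is because of the critical points. For $j>l$ it follows from inaccessibility,
except when $j=l+1$ and $\lh(\T_l)=\delta_{l+1}+1$. In that case the map is
continuous at $\delta_{l+1}$, and it sends $\delta_{l+1}$ into itself by
Definition \ref{iter}(c). Thus $\T_{l+1}$ starts from a mouse of the required
kind. \done{Theorem \ref{main}}

\section{An application.}

Lemma \ref{ext} does not ask how a mouse over $K||\delta_k$ was built. It
therefore gives some further information.

\begin{cor}
Let $1\le k\le n$.

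(a) Every $K||\delta_k$-mouse satisfying $\ZFC$ is a mouse in which
$\delta_1,\dots,\delta_k$ are Woodin.

(b) $M_{n-k+1}^\#(K||\eta)$ is a level of $K$ for every uncountable
$K$-cardinal $\eta<\delta_k$, but $M_{n-k+1}^\#(K||\delta_k)$ does not exist.
\end{cor}

{\sc Proof.} Apply Lemma \ref{ext} to $P=K||\delta_k$. This gives (a). We saw
that $m\le n-k+1$, and $m>n-k$ because $M_{n-k}^\#(P)$ exists. Now (b) follows
from Claims 1 and 2. \hfill$\square$

\end{document}
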